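\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Past}{\mathcal P}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\D}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The scale of Kolmogorov automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1973, A. Vershik attached to every automorphism of a probability space a set of integer sequences, its scale. All Bernoulli shifts have the same scale. We compute the scale of a family of non Bernoulli $K$-automorphisms, and we obtain, for every value of the entropy, a continuum of pairwise incomparable scales. We also characterize the sets of sequences that the scale of a $K$-automorphism can avoid: they are those dominated by a single sequence. In the other direction, we show that Kalikow's $T,T^{-1}$ automorphism has the scale of a Bernoulli shift.
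\end{abstract}

\section{Introduction}

This paper deals with the filtrations, indexed by the nonpositive integers, that one obtains by cutting the orbits of an automorphism into nested blocks. By an automorphism we mean an invertible measure-preserving transformation $T$ of a standard probability space $(X,\mu)$. Let $r=(r_n)_{n\le0}$ be a sequence of integers $r_n\ge2$, and define lengths by $\ell_0=1$ and $\ell_{n-1}=r_n\ell_n$. Take independent random variables $Z_0$ and $(V_n)_{n\le0}$, where $Z_0$ has law $\mu$ and $V_n$ is uniform on $\{0,\ldots,r_n-1\}$, and define $(Z_n)_{n\le0}$ by
$$Z_n=T^{V_n\ell_n}Z_{n-1}.$$
Let $\F^{T,r}=(\F_n)_{n\le0}$ be the natural filtration of $(Z_n,V_n)_{n\le0}$. Each $Z_n$ has law $\mu$, and $\F_n=\F_{n-1}\vee\sigma(V_n)$ with $V_n$ independent of $\F_{n-1}$. One should think of $Z_n$ as the first point of a piece of orbit of length $\ell_n$. At each step, the current piece is cut into equal parts and one part is drawn at random.

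A filtration is standard when it can be immersed in the filtration of a sequence of independent random variables. For $\F^{T,r}$, this amounts to being generated by such a sequence~\cite{V95,ES}. The \emph{scale} of $T$ is the set
$$\Sc(T)=\{r\ :\ \F^{T,r}\text{ is standard}\}.$$
This invariant is due to Vershik~\cite{V73}. We use the probabilistic formulation given by Laurent~\cite{L13}, and we have in mind totally ergodic automorphisms, that is, those whose powers $T^\ell$, $\ell\ge1$, are all ergodic. If $S$ is a factor of $T$, then $\F^{S,r}$ is immersed in $\F^{T,r}$, hence $\Sc(T)\subset\Sc(S)$.

The basic example is that of a Bernoulli shift, where the pieces of orbit carry words of independent letters. The work of Vershik~\cite{V73,V95}, completed by Heicklen~\cite{H}, Ceillier~\cite{C} and Laurent~\cite{L11,L13}, shows that the scale of every Bernoulli shift is
$$\D=\Big\{r\ :\ \sum_{n\le0}\frac{\ln r_n}{\ell_n}=\infty\Big\}.$$
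By Sinai's factor theorem, it follows that
\begin{equation}\label{upper}
\Sc(T)\subset\D\quad\text{whenever $T$ is ergodic with positive entropy.}
\end{equation}

It is natural to ask what the scale says about Kolmogorov automorphisms ($K$-automorphisms, for short). They all have the same spectrum, and entropy does not classify them: Ornstein~\cite{O} built a non Bernoulli one, and Ornstein and Shields~\cite{OS} built uncountably many with equal entropies. Few invariants have been computed on such examples, a notable exception being Austin's scenery entropy~\cite{A}, and the search for invariants is recalled as a long-standing problem in~\cite[section~1.2.4]{VVZ}. As far as we know, the scale had not been computed for any non Bernoulli $K$-automorphism, and it was not known whether two $K$-automorphisms can have different scales. We show that they can, and we determine how small these scales can be.

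\subsection{Results}

Call a sequence of integers $L=(L_k)_{k\ge0}$ \emph{admissible} if $L_0\ge2$ and $L_{k+1}\ge2^{L_k}$ for every $k$. Given $L$ and $r$, set
$$\kappa(\ell)=\#\{k\ge0:L_k\le\ell\},\qquad k_n=\kappa(\ell_n),\qquad \Sigma_L(r)=\sum_{n\le0}\frac{k_{n-1}-k_n}{2^{k_n}}.$$

\begin{theorem}\label{main}
For every admissible $L$ and every $h\in(0,\infty]$, there exists a $K$-automorphism of entropy $h$ whose scale is the set of all $r$ such that the series $\Sigma_L(r)$ diverges.
\end{theorem}

The automorphism is explicit and is built in section~\ref{construction}. Standardness in the divergent case is proved in section~\ref{standard}, and non standardness in the convergent case in section~\ref{nonstandard}. Up to a constant factor, $\Sigma_L(r)$ is the series that defines $\D$, with each length $\ell_n$ replaced by the much smaller length $2^{\kappa(\ell_n)}$.

Letting $L$ vary yields the next two theorems, proved in section~\ref{consequences}.

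\begin{theorem}\label{continuum}
For every $h\in(0,\infty]$, there exists a continuum of $K$-automorphisms of entropy $h$ whose scales are pairwise incomparable for inclusion. In particular, none of them is a factor of another.
\end{theorem}

\begin{theorem}\label{avoid}
For a set $\mathcal E$ of sequences, the following properties are equivalent.
\begin{enumerate}
\item $\mathcal E$ is disjoint from the scale of some $K$-automorphism.
\item $\mathcal E$ is disjoint from the scale of some totally ergodic automorphism.
\item There exists $(R_n)_{n\le0}$ such that each $r\in\mathcal E$ satisfies $r_n\le R_n$ for all but finitely many $n$.
\end{enumerate}
\end{theorem}

Thus no sequence, however fast it grows, lies in the scale of all $K$-automorphisms. Moreover, the scale of any totally ergodic automorphism contains the scale of some $K$-automorphism.

One could then hope that the Bernoulli shifts are the only $K$-automorphisms for which (\ref{upper}) is an equality. Our last theorem, with example~\ref{kalikow} below, shows that this is not so. Say that a sequence $(\zeta_J)_{J\ge0}$ of finite-valued measurable maps on $X$ is \emph{exhaustive} if each one is a function of the next and if the maps $\zeta_J\circ T^i$, for $J\ge0$ and $i\in\Z$, generate the $\sigma$-field of $X$. A $\zeta$-cylinder of length $m$ is a level set of $(\zeta\circ T^i)_{0\le i<m}$.

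\begin{theorem}\label{polynomial}
Assume that, for each map $\zeta$ of some exhaustive sequence, there exist $C>0$ and $\gamma>0$ such that
\begin{equation}\label{decay}
|\mu(A\cap T^{-t}A)-\mu(A)^2|\le C^m\,t^{-\gamma}
\end{equation}
for all $m,t\ge1$ and all $\zeta$-cylinders $A$ of length $m$. Then $\D\subset\Sc(T)$. If $T$ is moreover ergodic with positive entropy, then $\Sc(T)=\D$.
\end{theorem}

We do not describe all the sets that arise as scales of $K$-automorphisms.

Several known ideas enter the proofs. The words that are repeatedly cut in halves come from Vershik~\cite{V95} and Smorodinsky~\cite{S}, and the use of random spacings to obtain the $K$ property goes back to Ornstein~\cite{O}. Lemma~\ref{partial} extends to arbitrary automorphisms the partial coupling of~\cite{C}, which secures a small part of a word at each of infinitely many steps. Lemma~\ref{top} weighs a number of rearrangements against a large deviation bound, as is done for split words in~\cite{V95,S,L11,C}. The closest earlier computations are those of Ceillier and Leuridan~\cite{CL}, who determine the standard subsequences of certain fixed filtrations. Here one stationary process must be tested against every sequence $r$, and the blocks of length $\ell_n$ are not aligned with the structure of the process.

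\subsection{Examples}

The following observation will be used several times.

\begin{remark}\label{distinct}
At the times $n$ such that $k_{n-1}>k_n$, the values $k_n$ are all different. Hence $\Sigma_L(r)$ converges as soon as $k_{n-1}-k_n\le1$ for all but finitely many $n$.
\end{remark}

For instance, the lengths given by $\ell_{n-1}=2^{\ell_n}$ define an element of $\D$. For any admissible $L$, the inequality $\ell_n<L_{k_n}$ gives $\ell_{n-1}<L_{k_n+1}$, so $\Sigma_L(r)$ converges. Therefore none of the automorphisms of theorem~\ref{main} is Bernoulli.

\begin{example}[Crossing the boundary of a scale]
Let $L_0=2$ and $L_{k+1}=2^{L_k}$. Fix $p>0$. For $n\le-1$, let $\ell_n=L_{a_n}$, where $a_{-1}=0$ and $a_{n-1}=a_n+\lceil2^{a_n}|n|^{-p}\rceil$. Then $r$ belongs to the scale given by theorem~\ref{main} if and only if $p\le1$.
\end{example}

\begin{proof}
Here $k_n=a_n+1$, so the general term of $\Sigma_L(r)$ lies between $|n|^{-p}/2$ and $(|n|^{-p}+2^{-a_n})/2$.
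\end{proof}

\begin{example}[A non Bernoulli $K$-automorphism with scale $\D$]\label{kalikow}
Endow $\{-1,1\}^\Z\times\{0,1\}^\Z$ with the uniform product measure, call $\theta$ the shift, and let $T(\omega,c)=(\theta\omega,\theta^{\omega_0}c)$. This is the $T,T^{-1}$ automorphism, which is $K$~\cite{M} and not Bernoulli~\cite{K}. Its scale is $\D$.
\end{example}

\begin{proof}
The map $\zeta(\omega,c)=(\omega_0,c_0)$ is a generator, and the sequence $(\zeta\circ T^i)$ records the steps of a simple random walk and the colours it meets. Let $t\ge2m$ and $S=\omega_m+\cdots+\omega_{t-1}$. If $|S|\ge2m$, the walk visits disjoint sets of sites during the time intervals $[0,m)$ and $[t,t+m)$. Hence, conditionally on $|S|\ge2m$, a cylinder $A$ of length $m$ and its translate $T^{-t}A$ are independent, each with probability $\mu(A)$. The left-hand side of (\ref{decay}) is therefore at most
$$\mu[|S|<2m]\le4m/\sqrt{t-m}\le6m/\sqrt t.$$
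The bound $6m/\sqrt t$ is trivial when $t<2m$. So theorem~\ref{polynomial} applies.
\end{proof}

\begin{example}[Polynomially mixing maps]
Let $T$ be a Lipschitz automorphism of a compact metric space $(X,d)$, with positive entropy. Assume that $|\mathrm{Cov}_\mu(f,f\circ T^t)|\le C\|f\|_{\rm Lip}^2\,t^{-\gamma}$ for all Lipschitz functions $f$ and all $t\ge1$. Then $\Sc(T)=\D$. In particular, no automorphism of theorem~\ref{main} is a factor of $T$.
\end{example}

\begin{proof}
Monotone functions are almost everywhere differentiable. So, for every point $a$ and almost every radius $\rho$, the shell $\{|d(\cdot,a)-\rho|\le u\}$ has measure $O(u)$. Finite families of such balls provide an exhaustive sequence. Let $\Lambda\ge1$ be a Lipschitz constant of $T$, let $A$ be a cylinder of length $m$, and set $f=(1-d(\cdot,A)/u)^+$ with $u=t^{-\gamma/3}$. If $f(x)\ne\one_A(x)$, then some $T^ix$ with $0\le i<m$ lies in one of the shells of width $\Lambda^mu$. Hence the left-hand side of (\ref{decay}) is $O(u^{-2}t^{-\gamma}+m\Lambda^mu)=O(m\Lambda^mt^{-\gamma/3})$.
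\end{proof}

\section{Coupling tools}\label{tools}

Throughout, $\|\nu-\nu'\|=\frac12\sum_y|\nu(y)-\nu'(y)|$ denotes the total variation distance, and intervals are intervals of integers.

\subsection{The I-cosiness criterion}

\begin{definition}[Coupling]
A coupling is a pair of copies $(Z',V')$ and $(Z'',V'')$ of the process $(Z,V)$, defined on one probability space, such that for every $n$ each of the variables $V'_n$ and $V''_n$ is independent of $\G_{n-1}=\F'_{n-1}\vee\F''_{n-1}$. It starts independently if $\F'_n$ and $\F''_n$ are independent for some $n$.
\end{definition}

The first condition says exactly that the natural filtrations $\F'$ and $\F''$ are both immersed in $\G$. The theorem of \'Emery and Schachermayer~\cite{ES}, by which an essentially separable filtration is standard if and only if it is I-cosy, thus reads as follows.

\begin{proposition}[\cite{ES}]\label{cosy}
A sequence $r$ belongs to $\Sc(T)$ if and only if, for every finite-valued $\F_0$-measurable variable $\Psi$ and every $\delta>0$, there exists a coupling which starts independently and in which the two copies of $\Psi$ satisfy $\P[\Psi'\ne\Psi'']<\delta$.
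\end{proposition}

Note that, in any coupling,
\begin{equation}\label{position}
Z'_0=T^{U'_n}Z'_n,\quad\text{where }U'_n=\sum_{n<p\le0}V'_p\ell_p,
\end{equation}
and that $U'_n$ is uniform on $[0,\ell_n)$ and independent of $\G_n$. The same holds for the second copy.

\subsection{Partial readings}

\begin{definition}[Partial reading]
Let $\zeta:X\to\mathcal A$ be measurable, with $\mathcal A$ finite, and let $*$ be an extra symbol. A partial reading of $\zeta$ of length $\ell$ is a measurable map $Y:X\to(\mathcal A\cup\{*\})^{[0,\ell)}$ whose $i$-th letter at $x$ is either $\zeta(T^ix)$ or $*$.

If $d$ divides $\ell$, cut $Y$ into $\ell/d$ consecutive blocks of length $d$, and call $\alpha(Y,d)$ the expected proportion of blocks which contain no $*$. For every integer $\rho\ge1$, set
$$\varepsilon(Y,\rho)=\int_X\Big\|\frac1\rho\sum_{v=0}^{\rho-1}\delta_{Y(T^{v\ell}x)}-\mu[Y\in\cdot\,]\Big\|\,d\mu(x).$$
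\end{definition}

The positions of the symbols $*$ may depend on $x$. This freedom will be essential in section~\ref{standard}.

\begin{lemma}[Partial coupling]\label{partial}
Assume that, for each map $\zeta$ of some exhaustive sequence, one can find times $n_0>n_1>n_2>\cdots$ and, for $q\ge1$, partial readings $Y_q$ of $\zeta$ of length $\ell_{n_q}$ such that
$$\sum_{q\ge1}\varepsilon(Y_q,r_{n_q})<\infty\quad\text{and}\quad\sum_{q\ge1}\alpha(Y_q,d_q)=\infty,\quad\text{where }d_q=\ell_{n_{q-1}-1}.$$
Then $r\in\Sc(T)$.
\end{lemma}

\begin{proof}
Fix $\Psi$ and $\delta$. Since $\F_0$ is generated by $Z_0$ and $V$, one can choose $\zeta$ and an integer $R$ such that $\Psi$ coincides, outside an event of probability less than $\delta$, with a function $\Psi_1$ of $(\zeta(T^iZ_0))_{|i|\le R}$ and $(V_n)_{-R\le n\le0}$. Write $\varepsilon_q$ and $\alpha_q$ for the terms of the two series. Choose $p\ge1$, then $Q>p$, so that
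$$n_{p-1}\le-R,\qquad\frac{2R}{d_p}<\delta,\qquad\sum_{q\ge p}\varepsilon_q<\delta,\qquad\prod_{q=p}^Q(1-\alpha_q)<\delta.$$

Say that two copies are \emph{merged at time $n$} if $\zeta(T^iZ'_n)=\zeta(T^iZ''_n)$ for all $i\in[0,\ell_n)$. Take two independent copies up to time $n_Q-1$, and continue them as follows.
\begin{itemize}
\item If $n=n_q$ with $p\le q\le Q$, and if the copies are not merged at time $n-1$, draw $(V'_n,V''_n)$, conditionally on $\G_{n-1}$, with uniform marginals and so as to maximize the probability that $Y_q(Z'_n)=Y_q(Z''_n)$.
\item In all other cases, draw $V'_n=V''_n$ uniformly and independently of $\G_{n-1}$.
\end{itemize}
This is a coupling which starts independently, and merged copies remain merged. Call $u_q$ the probability that the copies are not merged at time $n_q-1$.

Fix $q\in[p,Q]$ and condition on $\G_{n_q-1}$, the copies being not merged. The conditional law of $Y_q(Z'_{n_q})$ is the empirical measure that appears in the definition of $\varepsilon_q$, at $x=Z'_{n_q-1}$. Call $e'$ its distance to the law of $Y_q$, and define $e''$ likewise for the second copy. The two readings differ with probability at most $e'+e''$. The variables $V'_n$, for $n_q<n<n_{q-1}$, select uniformly one block of length $d_q$ in $Y_q(Z'_{n_q})$, and this block contains no $*$ with probability at least $\alpha_q-e'$. If the readings agree and the selected block contains no $*$, the copies are merged at time $n_{q-1}-1$. Since $\E[e']=\E[e'']=\varepsilon_q$, we get
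$$u_{q-1}\le(1-\alpha_q)u_q+3\varepsilon_q,$$
and therefore $u_{p-1}<4\delta$.

The variables $V'_n$ and $V''_n$ agree for $n\ge n_{p-1}$. So, if the copies are merged at time $n_{p-1}-1$, then $\Psi'_1=\Psi''_1$ unless the position $U'_{n_{p-1}-1}$ is one of the first $R$ or last $R$ points of $[0,d_p)$. This exception has probability less than $\delta$. Altogether $\P[\Psi'\ne\Psi'']<7\delta$, and proposition~\ref{cosy} applies.
\end{proof}

\subsection{Two direct applications}

The first one is a form of Vershik's lacunary isomorphism theorem~\cite{V95,ES}, uniform over the sequences $r$.

\begin{lemma}\label{lacunary}
If $T$ is totally ergodic, there exists a nondecreasing function $G$, with values in the positive integers, such that $r\in\Sc(T)$ whenever $r_n\ge G(\ell_n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Fix an exhaustive sequence $(\zeta_J)$. By the ergodic theorem for $T^\ell$, one can choose $G(\ell)$ so that the complete readings $Y=(\zeta_J\circ T^i)_{0\le i<\ell}$, for $J\le\ell$, satisfy $\varepsilon(Y,\rho)\le1/\ell$ for all $\rho\ge G(\ell)$. Apply lemma~\ref{partial} at the times where $r_n\ge G(\ell_n)$. Every $\alpha$ equals $1$, and $\sum_n1/\ell_n$ is finite.
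\end{proof}

\begin{proof}[Proof of theorem~\ref{polynomial}]
Fix $\zeta:X\to\mathcal A$ and $r\in\D$. One may assume that $C\ge1$ and $\gamma\le1/2$. Let $Y$ be the reading of length $\ell_n$ which displays the first $m$ letters and hides the others. By (\ref{decay}), the empirical frequency of each of its values over $r_n$ consecutive blocks has variance at most
$$\frac1{r_n}\Big(1+2C^m\sum_{v=1}^{r_n-1}v^{-\gamma}\Big)\le5C^mr_n^{-\gamma}.$$
There are at most $|\mathcal A|^m$ values, so $\varepsilon(Y,r_n)\le C_1^mr_n^{-\gamma/2}$ for some constant $C_1>1$. With $c=\gamma/(4\ln C_1)$ and $m=m_n=\min(\ell_n,\lfloor c\ln r_n\rfloor)$, we get $\varepsilon(Y,r_n)\le r_n^{-\gamma/4}$.

Call $n$ active if $\ln r_n\ge\sqrt{\ell_n}$. The bounds $r_n^{-\gamma/4}$ are summable over the active times. Since $\sum_n\ell_n^{-1/2}$ is finite, the sum of $\min(1,\ln r_n/\ell_n)$ over the active times diverges. It still diverges over one of the two subsequences obtained by keeping every second active time. Call this subsequence $n_0>n_1>\cdots$.

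For $q\ge1$ there is an active $n'$ with $n_q<n'<n_{q-1}$, hence
$$\ell_{n_q}\ge r_{n'}\ge\exp\sqrt{\ell_{n'}}\ge\exp\sqrt{d_q}.$$
So $d_q\le(\ln\ell_{n_q})^2\le m_{n_q}$ for large $q$. The reading $Y_q$ at time $n_q$ then satisfies $\alpha(Y_q,d_q)\ge m_{n_q}/(2\ell_{n_q})$, which is the general term of a divergent series. Lemma~\ref{partial} gives $r\in\Sc(T)$. The last assertion of the theorem follows from (\ref{upper}).
\end{proof}

\section{A family of $K$-automorphisms}\label{construction}

Fix an admissible sequence $L$. By induction, $L_k\ge2^{2^k}\ge2^{k+1}$ for every $k$.

\subsection{Construction}

Let $(\sigma_i,\eta_i)_{i\in\Z}$ be independent and identically distributed, with $\sigma_i$ independent of $\eta_i$. The variable $\eta_i$ takes values in $\N$ and only serves to adjust the entropy. The variable
$$\sigma_i=\big(H_i,(b_{i,k})_{0\le k\le H_i}\big)$$
consists of a height $H_i\ge-1$, such that $\P[H_i\ge k]=1/L_k$ for $k\ge0$, and of $H_i+1$ bits which, given $H_i$, are independent and uniform. We call $k$ the index of the bit $b_{i,k}$.

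A site $i$ is a \emph{$k$-mark} if $H_i\ge k$. For every site $i$, set $B_k(i)=b_{i',k}$, where $i'$ is the last $k$-mark in $(-\infty,i]$.

\begin{definition}[The words]\label{words}
The random words $W_k(i)\in\{0,1\}^{2^k}$, for $k\ge0$ and $i\in\Z$, are defined by the following properties.
\begin{itemize}
\item If $i$ is not a $k$-mark, then $W_k(i)=W_k(i-1)$.
\item $W_k(i)$ is the first half of $W_{k+1}(i)$ if $B_k(i)=0$, and its second half otherwise.
\item For each $k$ and $i$, the word $W_k(i)$ is uniform and independent of $(\sigma,\eta)$.
\end{itemize}
\end{definition}

These properties are consistent and determine the law. Indeed, given $(\sigma,\eta)$, Kolmogorov's extension theorem provides a unique law for $(W_k(0))_{k\ge0}$. For any site $i$, there is no $k$-mark between $0$ and $i$ when $k$ is large. One sets $W_k(i)=W_k(0)$ for those $k$, and one obtains the shorter words at $i$ by halving.

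By uniqueness, the process $\xi_i=(\sigma_i,\eta_i,(W_k(i))_{k\ge0})$ is stationary. From now on, $(X,\mu)$ is its path space and $T$ is the shift, so that $\xi_i\circ T=\xi_{i+1}$. Write $\Past_t=\sigma(\xi_i:i\le t)$. Two properties follow from the construction, which may be started from any site.
\begin{itemize}
\item[(a)] Given $(\sigma,\eta)$, the law of the words at the sites $i\le t$ depends only on $(\sigma_i)_{i\le t}$. Hence $(\sigma_i,\eta_i)_{i>t}$ is independent of $\Past_t$.
\item[(b)] Given $(\sigma,\eta)$, the law of $(W_k(i))_{i\in\Z}$ does not depend on the bits of index less than $k$. Hence these bits remain independent and uniform given all the heights and $(W_k(i))_{i\in\Z}$.
\end{itemize}
We shall use the exhaustive sequence
$$\zeta_J=\big(H_0\wedge J,\ (b_{0,k})_{k\le H_0\wedge J},\ \eta_0\wedge J,\ W_0(0),\ldots,W_J(0)\big).$$
The \emph{subwords} of length $2^j$ of a word of length $2^k$ are the $2^{k-j}$ consecutive blocks of that length. The first one is denoted by $\pi_j(w)$.

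\subsection{Forgetting the past}

For a finite-valued random variable $Y$ and $t\ge1$, set
$$\beta(Y,t)=\E\,\big\|\mu[Y\in\cdot\mid\Past_{-t}]-\mu[Y\in\cdot\,]\big\|.$$

\begin{lemma}\label{forget}
Fix $0\le j\le m\le M$ and $\ell,t\ge1$. Let $\Theta$ be the list of the heights, of the variables $\eta_i$ and of the bits of index less than $m$, at the sites $i\in(-t,\ell)$. Let $\Omega_0$ be the event that $(-t,0]$ contains an $M$-mark and that $(0,\ell)$ contains no $m$-mark. If a finite-valued variable $Y$ coincides on $\Omega_0$ with a function $f(\Theta,\pi_j(W_m(0)))$, then
$$\beta(Y,t)\le2e^{-t/L_M}+\frac{2\ell}{L_m}+\sqrt{\frac{2^{2^j}}{2^{M+1-m}}}.$$
\end{lemma}

\begin{proof}
Let $\mathcal H$ be generated by $\Past_{-t}$ and by all the data $(\sigma_i,\eta_i)_{i>-t}$, except the bits with index in $[m,M]$. The list $\Theta$ and the event $\Omega_0$ are $\mathcal H$-measurable. So is $W_{M+1}(0)$, which is obtained from $W_k(-t)$, for large $k$, by using bits of index greater than $M$.

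On $\Omega_0$, the bits $B_m(0),\ldots,B_M(0)$ sit at sites of $(-t,0]$. By (a), they are independent and uniform given $\mathcal H$. So, on $\Omega_0$, the conditional law of $\pi_j(W_m(0))$ is the empirical law $\nu$ of the prefixes of length $2^j$ of the $2^{M+1-m}$ subwords of length $2^m$ of $W_{M+1}(0)$. These prefixes are independent, with the uniform law $\lambda$ on a set of size $2^{2^j}$. The Cauchy-Schwarz inequality gives
$$\E\|\nu-\lambda\|\le\tfrac12\sqrt{2^{2^j}/2^{M+1-m}}.$$

The conditional law of $Y$ given $\mathcal H$ is thus within $\one_{\Omega_0^c}+\|\nu-\lambda\|$ of the image of $\lambda$ by $f(\Theta,\cdot)$. Average given $\Past_{-t}$. Since $\Theta$ is independent of $\Past_{-t}$, the expected distance between $\mu[Y\in\cdot\mid\Past_{-t}]$ and some deterministic law is at most $\mu(\Omega_0^c)+\E\|\nu-\lambda\|$. By convexity, the law of $Y$ is within the same distance of that deterministic law. It remains to note that $\mu(\Omega_0^c)\le e^{-t/L_M}+\ell/L_m$.
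\end{proof}

The next lemma turns a bound on $\beta$ into a bound on $\varepsilon$.

\begin{lemma}\label{empirical}
Let $Y$ be a $\Past_{\ell-1}$-measurable partial reading of length $\ell$, with at most $N$ values. Then, for all $t,\rho\ge1$,
$$\varepsilon(Y,\rho)\le\beta(Y,t)+\sqrt{\frac{N(t+\ell)}{\rho\ell}}.$$
\end{lemma}

\begin{proof}
For each value $y$, set $D_y=\one_{\{Y=y\}}-\mu[Y=y\mid\Past_{-t}]$ and $\bar D_y=\rho^{-1}\sum_{v=0}^{\rho-1}D_y\circ T^{v\ell}$. By the triangle inequality,
$$\varepsilon(Y,\rho)\le\beta(Y,t)+\frac12\sum_y\E|\bar D_y|.$$
The variable $D_y\circ T^{v\ell}$ is $\Past_{(v+1)\ell-1}$-measurable and is centered given $\Past_{v\ell-t}$. Hence it is orthogonal to $D_y\circ T^{v'\ell}$ when $|v-v'|\ell\ge t+\ell$. For each $v$, this leaves at most $4(t+\ell)/\ell$ values of $v'$. Since $\sum_y\E[D_y^2]\le1$, we get $\sum_y\E[\bar D_y^2]\le4(t+\ell)/(\rho\ell)$. The Cauchy-Schwarz inequality concludes.
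\end{proof}

\subsection{The $K$ property and the entropy}

\begin{proposition}\label{Kprop}
$T$ is a $K$-automorphism. Its entropy is $\mathrm{Ent}(\sigma_0)+\mathrm{Ent}(\eta_0)$, where $\mathrm{Ent}$ denotes Shannon entropy.
\end{proposition}

\begin{proof}
Let $Y=(\zeta_J\circ T^i)_{0\le i<\ell}$ and take $j=m>J$ in lemma~\ref{forget}. On $\Omega_0$, for every $i\in[0,\ell)$, one has $W_m(i)=W_m(0)$, and the bits $B_k(i)$ with $k<m$ can be read from $\Theta$. So the lemma applies. Letting $t$, then $M$, then $m$ go to infinity shows that $\beta(Y,t)\to0$. Hence $Y$ is independent of $\bigcap_t\Past_{-t}$. This holds for all $J$ and $\ell$ and for all translates of $Y$, so $\bigcap_t\Past_{-t}$ is trivial, which is the $K$ property.

The factor $(\sigma,\eta)$ has the announced entropy. Conversely, for $m\ge J$, the map $\zeta_J$ is a function of the process $(\sigma_i,\eta_i,W_m(i))_{i\in\Z}$. Since $W_m(0)=W_m(-1)$ unless $H_0\ge m$, the entropy of this process is at most $\mathrm{Ent}(\sigma_0)+\mathrm{Ent}(\eta_0)+2^m\ln2/L_m$. The last term goes to $0$ as $m\to\infty$.
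\end{proof}

Coding $\sigma_0$ index by index gives $\mathrm{Ent}(\sigma_0)\le\sum_k(2+\ln L_k)/L_k$. This sum can be made as small as one wishes by deleting the first terms of $L$. The deletion changes $\kappa(\ell)$ by a constant for large $\ell$, so it does not change the nature of the series $\Sigma_L(r)$. A suitable law for $\eta_0$ then gives any entropy $h\in(0,\infty]$. To prove theorem~\ref{main}, it remains to show that $r\in\Sc(T)$ if and only if $\Sigma_L(r)$ diverges. We shall constantly use the inequalities
\begin{equation}\label{frame}
L_{k_n-1}\le\ell_n<L_{k_n}\qquad(k_n\ge1).
\end{equation}

\section{Proof of standardness when $\Sigma_L(r)$ diverges}\label{standard}

Fix $\zeta=\zeta_J$, with values in $\mathcal A$. We check the assumptions of lemma~\ref{partial} in three steps. Most blocks of length $\ell_n$ carry a single word of length $2^{k_n+1}$. The reading will display only the sites whose short words come from a prefix of that word.

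\paragraph{First step: choice of the times and of the readings}\ \\
Set $g_n=k_{n-1}-k_n$, and call $n$ active if $g_n\ge2^{k_n/2}$. By remark~\ref{distinct}, the other times contribute at most $\sum_k2^{-k/2}$ to $\Sigma_L(r)$. Hence the sum of $\min(1,g_n2^{-k_n})$ over the active times diverges. Keep every second active time, in such a way that the sum still diverges, and call these times $n_0>n_1>\cdots$.

For $q\ge1$ there is an active $n'$ with $n_q<n'<n_{q-1}$. Then $k_{n_q}\ge k_{n'-1}\ge2^{k_{n'}/2}$ and $k_{n'}\ge\kappa(d_q)$, so
\begin{equation}\label{spacing}
\kappa(d_q)\le2\log_2k_{n_q}.
\end{equation}

Fix $q$, and write $n=n_q$, $k=k_n$ and $g=g_n$. Set
$$m=k+1,\qquad M=k+g-3,\qquad t=L_{M+1},$$
and let $j$ be the largest integer such that $2^j\le\min(g/2,2^k)$. Then $k/2-2\le j<m$. Finitely many values of $q$ do not matter in lemma~\ref{partial}, so we may assume that $k$ is large. In particular $M\ge m$, $j\ge J$ and, by (\ref{spacing}), $j>\kappa(d_q)$.

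Say that a site $i$ is \emph{lit} if $B_j(i)=\cdots=B_{m-1}(i)=0$. In that case $W_j(i)=\pi_j(W_m(i))$. Let $Y_q$ be the partial reading of length $\ell_n$ whose $i$-th letter is $\zeta\circ T^i$ if $i$ is lit, and $*$ otherwise. It is $\Past_{\ell_n-1}$-measurable.

\paragraph{Second step: the series $\sum_q\alpha(Y_q,d_q)$ diverges}\ \\
A block of length $d_q$ contains no $*$ if its first site is lit and none of its other sites is a $j$-mark. These two events are independent, and $d_q<L_{\kappa(d_q)}\le L_{j-1}\le L_j/2$. Therefore
$$\alpha(Y_q,d_q)\ge2^{j-m}\Big(1-\frac{d_q}{L_j}\Big)\ge2^{j-k-2}\ge\frac1{16}\min(1,g2^{-k}),$$
and the series diverges by the choice of the times $n_q$.

\paragraph{Third step: the series $\sum_q\varepsilon(Y_q,r_{n_q})$ converges}\ \\
Use the notation of lemma~\ref{forget} with $\ell=\ell_n$. On $\Omega_0$, the list $\Theta$ tells which sites of $[0,\ell_n)$ are lit. At a lit site, $W_j(i)=\pi_j(W_m(0))$, and since $J\le j<m$, the letter $\zeta\circ T^i$ is a function of this word and of $\Theta$. So the lemma applies. As $2^j\le g/2$ and $M+1-m=g-3$, it gives
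$$\beta(Y_q,t)\le2e^{-L_{M+1}/L_M}+\frac{2L_k}{L_{k+1}}+2^{3/2-g/4}.$$

For large $k$, the number of values of $Y_q$ is at most
$$(|\mathcal A|+1)^{L_k}\le2^{L_{k+1}}\le L_{k+2}\le t.$$
Moreover $\ell_n\le t$ and, by (\ref{frame}), $r_n\ell_n=\ell_{n-1}\ge L_{k+g-1}=L_{M+2}\ge2^t$. Lemma~\ref{empirical} yields
$$\varepsilon(Y_q,r_n)\le2e^{-L_{M+1}/L_M}+\frac{2L_k}{L_{k+1}}+2^{3/2-g/4}+\sqrt{2t^22^{-t}}.$$
Since $L$ is admissible, $M>k$ and $g\ge2^{k/2}$, each of the four terms is at most $2^{-k}$ when $k$ is large. The values $k=k_{n_q}$ are all different, so the series converges.

By lemma~\ref{partial}, $r\in\Sc(T)$.\qed

\section{Proof of non standardness when $\Sigma_L(r)$ converges}\label{nonstandard}

We show that the two copies of a long enough word $W_k(0)$ cannot be made equal with probability close to $1$. The two copies play different roles. In the first one we follow words short enough to be sampled many times in a block of length $\ell_n$. In the second one we follow words long enough to be constant over such a block. The proof has three steps.
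\begin{itemize}
\item We bound the probability of agreement by the expected similarity of these words in the remote past.
\item We bound this similarity when the words are independent.
\item We contradict proposition~\ref{cosy}.
\end{itemize}

\subsection{Preliminary notions}

Let $a_0\ge2$ be a value taken by the sequence $(k_n)$, to be fixed later. Let $a_0<a_1<\cdots$ be all the values of $(k_n)$ from $a_0$ on, and choose times $n_0>n_1>\cdots$ with $k_{n_q}=a_q$. The nonzero terms of $\Sigma_L(r)$ with $k_n\ge a_0$ are the numbers $(a_{q+1}-a_q)2^{-a_q}$.

The \emph{agreement} of two words of equal length is the proportion of positions where their letters coincide.

\begin{definition}[Similarity]
For words $v$ and $w$ of lengths $2^{a_q-1}$ and $2^{a_q+1}$, define $s_q(v,w)\in[0,1]$ recursively.
\begin{itemize}
\item $s_0(v,w)$ is the largest agreement of $v$ with one of the four quarters of $w$.
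\item $s_{q+1}(v,w)$ is the average, over the subwords $v'$ of $v$ of length $2^{a_q-1}$, of $\max_{w'}s_q(v',w')$, where $w'$ runs over the subwords of $w$ of length $2^{a_q+1}$.
\end{itemize}
\end{definition}

Write $W_k(i,x)$ for the value of $W_k(i)$ at the point $x\in X$. Given any coupling, set
$$v_q=W_{a_q-1}(0,Z'_0),\qquad w_q=W_{a_q+1}(0,Z''_{n_q}),\qquad\Phi_q=\E[s_q(v_q,w_q)].$$
Finally, for $k\ge2$, let
$$\delta_k=\frac{L_k}{L_{k+1}}+\frac{L_{k-2}}{\sqrt{L_{k-1}}}.$$
The series $\sum_k\delta_k$ converges because $L$ is admissible.

\subsection{Proof of the inequality $\Phi_q\le\Phi_{q+1}+\delta_{a_{q+1}}$}

Write $a=a_q$, $a'=a_{q+1}$, $n=n_{q+1}$ and $\ell=\ell_n$, so that $L_{a'-1}\le\ell<L_{a'}$. For a word $v$ of length $2^{a'-1}$, call $\nu_v$ the empirical law of its subwords of length $2^{a-1}$.

\begin{lemma}\label{sampling}
Under $\mu$, the random variable
$$\Delta=\Big\|\frac1\ell\sum_{i=0}^{\ell-1}\delta_{W_{a-1}(i)}-\frac1\ell\sum_{i=0}^{\ell-1}\nu_{W_{a'-1}(i)}\Big\|$$
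has expectation at most $L_{a'-2}/\sqrt{L_{a'-1}}$.
\end{lemma}

\begin{proof}
For each word $y$ of length $2^{a-1}$, set $D_y(i)=\one_{\{W_{a-1}(i)=y\}}-\nu_{W_{a'-1}(i)}(y)$. Condition on all the heights and on $(W_{a'-1}(i))_{i\in\Z}$. The word $W_{a-1}(i)$ is the subword of $W_{a'-1}(i)$ selected by the bits $B_{a-1}(i),\ldots,B_{a'-2}(i)$. By (b), the variables $D_y(i)$ are conditionally centered, and the sum over $y$ of their conditional variances is at most $1$.

If $(i,i']$ contains an $(a'-2)$-mark, the sites $i$ and $i'$ use disjoint sets of bits, so $D_y(i)$ and $D_y(i')$ are conditionally independent. Hence
$$\sum_y\E\Big[\Big(\frac1\ell\sum_{i=0}^{\ell-1}D_y(i)\Big)^2\Big]\le\frac1{\ell^2}\sum_{0\le i,i'<\ell}\Big(1-\frac1{L_{a'-2}}\Big)^{|i-i'|}\le\frac{2L_{a'-2}}{L_{a'-1}}.$$
The number of words $y$ is $2^{2^{a-1}}\le L_{a-1}\le L_{a'-2}$, and the Cauchy-Schwarz inequality gives the result.
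\end{proof}

For a word $v'$ of length $2^{a-1}$, set $\varphi(v')=\max_{w'}s_q(v',w')$, where $w'$ runs over the subwords of $w_{q+1}$ of length $2^{a+1}$. This random function is $\G_n$-measurable and takes values in $[0,1]$.

One has $Z''_{n_q}=T^iZ''_n$ for some $i\in[0,\ell)$. If the point $Z''_n$ has no $(a'+1)$-mark in $(0,\ell)$, then $W_{a'+1}(i,Z''_n)=w_{q+1}$, so $w_q$ is a subword of $w_{q+1}$. Such a mark exists with probability at most $\ell/L_{a'+1}$. Therefore
$$\Phi_q\le\E[\varphi(v_q)]+L_{a'}/L_{a'+1}.$$

On the other hand, (\ref{position}) and the definition of $s_{q+1}$ give
\begin{align*}
\E[\varphi(v_q)\mid\G_n]&=\frac1\ell\sum_{i=0}^{\ell-1}\varphi\big(W_{a-1}(i,Z'_n)\big),\\
\E[s_{q+1}(v_{q+1},w_{q+1})\mid\G_n]&=\frac1\ell\sum_{i=0}^{\ell-1}\int\varphi\,d\nu_{W_{a'-1}(i,Z'_n)}.
\end{align*}
Whatever the function $\varphi$ is, these two quantities differ by at most $\Delta(Z'_n)$. Taking expectations and using lemma~\ref{sampling}, we obtain
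\begin{equation}\label{recursion}
\Phi_q\le\Phi_{q+1}+\delta_{a_{q+1}}.
\end{equation}

In the same way, $W_{a_0-1}(0,Z''_0)$ is a quarter of $w_0$, unless $Z''_{n_0}$ has an $(a_0+1)$-mark in $(0,\ell_{n_0})$. Hence
\begin{equation}\label{start}
\P\big[W_{a_0-1}(0,Z'_0)=W_{a_0-1}(0,Z''_0)\big]\le\Phi_0+\delta_{a_0}.
\end{equation}

\subsection{Bounding the similarity of independent words}

\begin{lemma}\label{top}
Let $v$ be a uniform word of length $2^{a_Q-1}$, and $w$ a fixed word of length $2^{a_Q+1}$. Then
$$\E[s_Q(v,w)]\le\frac12+\sqrt{\frac\vartheta2},\quad\text{where }\vartheta=\frac{\ln4}{2^{a_0-1}}+\ln2\sum_{q\ge0}\frac{a_{q+1}-a_q}{2^{a_q-1}}.$$
\end{lemma}

\begin{proof}
By induction, $s_q(v,w)$ is the largest agreement of $v$ with a word of some list which depends only on $w$ and has $N_q$ entries, where
$$N_0=4,\qquad N_{q+1}=\big(2^{a_{q+1}-a_q}N_q\big)^{2^{a_{q+1}-a_q}}.$$
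Indeed, an entry of the list of rank $q+1$ is a concatenation of $2^{a_{q+1}-a_q}$ pieces, and each piece is an entry of the list of one of the $2^{a_{q+1}-a_q}$ subwords $w'$ of $w$. Thus
$$\frac{\ln N_{q+1}}{2^{a_{q+1}-1}}=\frac{\ln N_q}{2^{a_q-1}}+\frac{(a_{q+1}-a_q)\ln2}{2^{a_q-1}},$$
and $\ln N_Q\le\vartheta p$, where $p=2^{a_Q-1}$ is the length of $v$.

The agreement $A$ of $v$ with a fixed word is an average of $p$ independent uniform bits, so $\E[e^{\lambda(A-1/2)}]\le e^{\lambda^2/(8p)}$ for $\lambda>0$. Summing over the list and using Jensen's inequality,
$$\E[s_Q(v,w)]-\frac12\le\frac{\vartheta p}\lambda+\frac\lambda{8p}.$$
The choice $\lambda=p\sqrt{8\vartheta}$ gives the lemma.
\end{proof}

\paragraph{Choice of the integer $a_0$}
Since $\Sigma_L(r)$ and $\sum_k\delta_k$ converge, we can fix $a_0$ so large that
$$\sqrt{\vartheta/2}+\sum_{k\ge a_0}\delta_k\le\frac14.$$
This choice does not depend on the coupling.

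\subsection{Failure of the I-cosiness criterion}

Consider a coupling which starts independently, and take $Q$ such that $\F'_{n_Q}$ and $\F''_{n_Q}$ are independent. The word $w_Q$ is $\F''_{n_Q}$-measurable. The word $v_Q$ is uniform, and it is a function of $Z'_{n_Q}$ and of $U'_{n_Q}$, the latter being independent of $\G_{n_Q}$. So $v_Q$ and $w_Q$ are independent, and lemma~\ref{top} gives $\Phi_Q\le1/2+\sqrt{\vartheta/2}$.

Let $\Psi=W_{a_0-1}(0,Z_0)$. By (\ref{start}) and (\ref{recursion}),
$$\P[\Psi'=\Psi'']\le\frac12+\sqrt{\frac\vartheta2}+\sum_{q=0}^Q\delta_{a_q}\le\frac34.$$
Proposition~\ref{cosy} shows that $r\notin\Sc(T)$. This completes the proof of theorem~\ref{main}.\qed

\section{Proof of theorems~\ref{continuum} and~\ref{avoid}}\label{consequences}

\begin{proof}[Proof of theorem~\ref{continuum}]
Let $\tau_0=2$ and $\tau_{i+1}=2^{\tau_i}$. Cut the positive integers into consecutive intervals $I_1,I'_1,I_2,I'_2,\ldots$ such that
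$$|I_s|=|I'_s|=2^{K_s},\quad\text{where }K_s=|I_1|+\cdots+|I_{s-1}|.$$
For a set $A$ of positive integers, let $L^A$ list in increasing order the numbers $\tau_i$ such that $i\in I_s$ with $s\in A$, or $i\in I'_s$ with $s\notin A$. This sequence is admissible. Call $\Sc_A$ the scale that theorem~\ref{main} associates with it.

Assume that $A\setminus A'$ is infinite. Let $\ell_{-1}<\ell_{-2}<\cdots$ list all the numbers $\tau_i$, $i\ge0$, except those with $i\in I_s\setminus\{\max I_s\}$ and $s\in A\setminus A'$. These lengths are powers of $2$, so they define a sequence $r$. For $L^A$, the step which crosses such an interval $I_s$ has $k_n=K_s$ and $k_{n-1}-k_n=2^{K_s}$. It contributes $1$ to the series, so $r\in\Sc_A$. On the other hand, every term of $L^{A'}$ is one of the lengths $\ell_n$. For $L^{A'}$, one thus has $k_{n-1}-k_n\le1$ for all $n$, and $r\notin\Sc_{A'}$ by remark~\ref{distinct}.

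The same construction with $I'_s$ in place of $I_s$ gives an element of $\Sc_{A'}\setminus\Sc_A$. So $\Sc_A$ and $\Sc_{A'}$ are incomparable as soon as the symmetric difference of $A$ and $A'$ is infinite. There is a continuum of sets whose pairwise symmetric differences are infinite.
\end{proof}

\begin{proof}[Proof of theorem~\ref{avoid}]
Property 1 implies property 2, because $K$-automorphisms are totally ergodic.

Assume property 2. Take $G$ as in lemma~\ref{lacunary} and set $\Gamma(\ell)=\ell\,G(\ell)$. For each $r\in\mathcal E$, there is a time $n_*$ such that $\ell_{n-1}\le\Gamma(\ell_n)$ for all $n\le n_*$. Let $R_n$ be the image of $|n|+1$ by the $(|n|+1)$-th iterate of $\Gamma$. Since $\Gamma$ is nondecreasing and $\Gamma(\ell)\ge\ell$, one has $r_n\le\ell_{n-1}\le R_n$ as soon as $n\le n_*$ and $|n|\ge\ell_{n_*}$. This is property 3.

Assume property 3, with $R_n\ge2$ for all $n$. Choose an admissible $L$ such that, for every $k$,
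$$L_{k+1}>\max_{|n|\le L_k}\ |n|\prod_{p=n}^0R_p.$$
Let $r\in\mathcal E$. For $|n|$ large, $\ell_{n-1}\le|n|\prod_{p=n}^0R_p$. Since $|n|\le\ell_n<L_{k_n}$, it follows that $\ell_{n-1}<L_{k_n+1}$, that is, $k_{n-1}\le k_n+1$. By remark~\ref{distinct}, $\Sigma_L(r)$ converges. Hence $\mathcal E$ is disjoint from the scale of the $K$-automorphism given by theorem~\ref{main}.
\end{proof}

\end{document}
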